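# A short proof of the Balogh–Bollobás–Morris–Riordan theorem on bootstrap percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, Bollobás, Morris and Riordan determined the minimum size of a percolating set for the hypergraph of $r$-dimensional subgrids of side $t$ in $[n]^d$. We prove their lower bound in two paragraphs, by writing down one product of linear factors for each subgrid and counting the monomials that can occur. The proof uses no earlier result. The same argument gives their inhomogeneous theorem, as well as generalizations due to Moshkovitz and Shapira and to Terekhov.

## 1. Introduction

Let $\mathcal H$ be a finite hypergraph, and let $A$ be a set of initially infected vertices. In each round, a vertex becomes infected if it is the only uninfected vertex of some edge. We say that $A$ *percolates* if every vertex is eventually infected. Let $m(\mathcal H)$ be the minimum size of a percolating set.

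Write $[n]=\{1,\dots,n\}$. The hypergraph $\mathcal K=\mathcal K(n,d,t,r)$ has vertex set $[n]^d$. Its edges are the boxes $I_1\times\dots\times I_d$ in which $r$ of the sets $I_k\subseteq[n]$ have size $t$ and the others have size $1$. The subhypergraph $\mathcal P=\mathcal P(n,d,t,r)$ consists of those edges in which every $I_k$ is an interval.

**Theorem 1** (Balogh, Bollobás, Morris and Riordan [4]). *For all $n\ge t\ge2$ and $d\ge r\ge1$,*

$$
m(\mathcal K)=m(\mathcal P)=\sum_{s=0}^{r-1}\binom ds(t-1)^{d-s}(n+1-t)^s .
$$

### Previous proofs

The upper bound is an easy construction, and the difficulty lies in the lower bound. The case $r=d$ is due to Alon [1], who deduced it from his multipartite skew two-families theorem, proved by exterior algebra. Blokhuis [5] gave a short proof of that two-families theorem using resultants of polynomials. I know of three proofs of the full Theorem 1.

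1. **The original proof** [4] assigns a vector to each vertex. The vector is a sum over projections onto thickened $(r-1)$-dimensional faces, weighted by products of entries of a matrix in general position. One then proves that these vectors span a space of the right dimension, and constructs on every edge a linear dependence with no zero coefficient.

2. **Moshkovitz and Shapira** [7] prove a more general theorem by reduction to Alon's. From a percolating set in $[n]^d$ and the complement of the extremal example, they build an auxiliary set in $[2n]^d$. They show that it percolates for full-dimensional boxes of side $n+1$, and then apply Alon's theorem. Combined with [5], this is the simplest previous proof I know. They also mention an earlier version of their argument, which combined Blokhuis's method with the trick of adjoining extra polynomials.

3. **Terekhov** [9] proves a further generalization, to arbitrary families of shapes and to tensor products of cliques. His proof uses exterior algebra with colourful generic bases.

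Nagy and Süli [8] gave a purely combinatorial proof of the case $t=r=2$.

### What is new

The contribution of this note is the proof of the lower bound in Section 2. Its polynomials are the simplest case of Blokhuis's resultants, and their independence follows from the standard triangular criterion [2]. The new step is the observation that, for all $\binom dr$ orientations of an edge together, the monomials that occur are indexed by the points outside the extremal set. Counting these monomials gives the sharp bound at once.

This removes the general-position matrix, the projections, the spanning argument and the dependence calculation of [4]. It also removes the auxiliary grid, the extra polynomials and the appeal to Alon's theorem in [7]. The general case becomes no harder than the case $r=d$, which [7] takes as its input.

Polynomials have been used for other bootstrap processes in [3, 6]. In those arguments, the zeros of a polynomial spread with the infection. Here each infection step contributes a new independent polynomial.

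## 2. Proof of Theorem 1

Let

$$
L=\{u\in[n]^d:\ u_k\ge t\text{ for at least } r\text{ indices }k\}.
$$

The sum in Theorem 1 equals $n^d-|L|$, since its $s$th term counts the points with exactly $s$ coordinates that are at least $t$. As $\mathcal P\subseteq\mathcal K$, we have $m(\mathcal K)\le m(\mathcal P)$. So it suffices to show that $m(\mathcal K)\ge n^d-|L|\ge m(\mathcal P)$.

**Lower bound.** For an edge $S=I_1\times\dots\times I_d$ of $\mathcal K$, define the real polynomial

$$
p_S(x_1,\dots,x_d)=\prod_{k=1}^d\ \prod_{a\in[n]\setminus I_k}(x_k-a).
$$

For $v\in[n]^d$, we have $p_S(v)\ne0$ if and only if $v\in S$. The degree of $p_S$ in $x_k$ is $n-|I_k|$, so each of its monomials has the form

$$
x_1^{\,n-u_1}\cdots x_d^{\,n-u_d}\qquad\text{with } |I_k|\le u_k\le n\text{ for all }k.
$$

Since $r$ of the sets $I_k$ have size $t$, such a $u$ belongs to $L$. Hence all the $p_S$ lie in a single vector space of dimension $|L|$.

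Now suppose that $A$ percolates in $\mathcal K$. List the points outside $A$ as $v_1,\dots,v_h$ in order of infection, breaking ties arbitrarily, and let $S_i$ be an edge that infects $v_i$. Then $v_i\in S_i$, and $v_j\notin S_i$ for $j>i$. Thus the matrix $\big(p_{S_i}(v_j)\big)_{i,j}$ is triangular with nonzero diagonal, so $p_{S_1},\dots,p_{S_h}$ are linearly independent. Therefore $n^d-|A|=h\le|L|$.

**Upper bound** (as in [4]). Given $u\in L$, choose $r$ indices $k$ with $u_k\ge t$. Put $I_k=\{u_k-t+1,\dots,u_k\}$ for these indices, and $I_k=\{u_k\}$ for the others. Then $I_1\times\dots\times I_d$ is an edge of $\mathcal P$ containing $u$, and all its other points have smaller coordinate sum than $u$. By induction on the coordinate sum, $[n]^d\setminus L$ percolates in $\mathcal P$. $\qquad\blacksquare$

## 3. Generalizations with the same proof

The proof of Theorem 1 is now complete. This section shows that the argument also gives several known extensions.

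### Arbitrary families of shapes

Let $V=[n_1]\times\dots\times[n_d]$, and let $T\subseteq V$ be any set of allowed shapes. Let $\mathcal K_T$ be the hypergraph on $V$ whose edges are the boxes $I_1\times\dots\times I_d\subseteq V$ with $(|I_1|,\dots,|I_d|)\in T$. Let $\mathcal P_T$ consist of those edges in which every $I_k$ is an interval.

**Theorem 2.** *We have $m(\mathcal K_T)=m(\mathcal P_T)=|V|-|L_T|$, where*

$$
L_T=\{u\in V:\ \text{there is }\mathbf t\in T\text{ with }u_k\ge t_k\text{ for all }k\}.
$$

*Proof.* For an edge $S=I_1\times\dots\times I_d$, put $p_S=\prod_k\prod_{a\in[n_k]\setminus I_k}(x_k-a)$. On $V$, this polynomial is nonzero exactly at the points of $S$. Its monomials have the form $\prod_k x_k^{n_k-u_k}$ with $|I_k|\le u_k\le n_k$, and so with $u\in L_T$. As in Section 2, a percolating set $A$ gives $|V|-|A|$ linearly independent polynomials $p_S$. Hence $|V|-|A|\le|L_T|$.

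Conversely, let $u\in L_T$, with witness $\mathbf t\in T$. Then $u$ is the unique point of largest coordinate sum in the edge $\prod_k\{u_k-t_k+1,\dots,u_k\}$ of $\mathcal P_T$. So $V\setminus L_T$ percolates in $\mathcal P_T$, and therefore in $\mathcal K_T$. $\qquad\blacksquare$

To obtain the inhomogeneous theorem [4, Theorem 4], fix $t_1,\dots,t_d$ with $2\le t_k\le n_k$. Let $T$ consist of the vectors whose $k$th entry is $t_k$ for exactly $r$ indices $k$, and is $1$ for the others. Theorem 2 gives

$$
m(\mathcal K_T)=m(\mathcal P_T)=\sum_{\substack{J\subseteq[d]\\ |J|\le r-1}}\ \prod_{k\in J}(n_k+1-t_k)\prod_{k\notin J}(t_k-1).
$$

Taking all $n_k=n$, and letting $T$ be the set of permutations of one vector, gives the weak saturation theorem of Moshkovitz and Shapira [7, Theorem 2]. For general $T$, the value of $m(\mathcal K_T)$ is contained in [9, Theorem 1.3].

### Tensor products of cliques

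Apart from degenerate parameter values, [9, Theorem 1.3] is the following statement. Here $\binom{I}{s}$ denotes the family of $s$-element subsets of $I$.

**Theorem 3** (Terekhov). *Fix integers $1\le s_k\le n_k$ for $k\in[d]$, and a set $T$ of integer vectors $\mathbf t$ with $s_k\le t_k\le n_k$ for all $k$. Let $\mathcal H$ be the hypergraph on $V=\prod_k\binom{[n_k]}{s_k}$ whose edges are the sets $\prod_k\binom{I_k}{s_k}$ with $I_k\subseteq[n_k]$ and $(|I_1|,\dots,|I_d|)\in T$. Then $m(\mathcal H)=|V|-|M|$, where*

$$
M=\{(B_1,\dots,B_d)\in V:\ \text{there is }\mathbf t\in T\text{ with }\min B_k>t_k-s_k\text{ for all }k\}.
$$

*Proof.* Replace $x_k$ by a block of $s_k$ variables. For an edge $S=\prod_k\binom{I_k}{s_k}$, put

$$
p_S=\prod_{k=1}^d\ \prod_{j=1}^{s_k}\ \prod_{a\in[n_k]\setminus I_k}(x_{k,j}-a).
$$

Evaluate $p_S$ at $B=(B_1,\dots,B_d)\in V$ by setting $x_{k,j}$ equal to the $j$th smallest element of $B_k$. The value is nonzero if and only if $B\in S$. As before, a percolating set $A$ therefore gives $|V|-|A|$ linearly independent polynomials $p_S$.

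Each $p_S$ is invariant under permutations of the variables within blocks. It is thus a linear combination of orbit sums of monomials $\prod_{k,j}x_{k,j}^{e_{k,j}}$ with

$$
n_k-|I_k|\ge e_{k,1}\ge\dots\ge e_{k,s_k}\ge0\qquad\text{for all }k.
$$

The invertible substitution $b_{k,j}=n_k-s_k+j-e_{k,j}$ does not depend on $S$, and it turns these conditions into

$$
|I_k|-s_k<b_{k,1}<\dots<b_{k,s_k}\le n_k\qquad\text{for all }k.
$$

So the sets $\{b_{k,1},\dots,b_{k,s_k}\}$, for $k\in[d]$, form an element of $M$. Hence at most $|M|$ orbit sums occur in all the $p_S$ together, and $|V|-|A|\le|M|$.

Conversely, let $B\in M$, with witness $\mathbf t$, and put $I_k=[t_k-s_k]\cup B_k$, where $[0]=\varnothing$. Then $|I_k|=t_k$, and $B$ is the unique vertex of the edge $\prod_k\binom{I_k}{s_k}$ that maximizes $\sum_k\sum_{b\in B_k}b$. By induction on this sum, $V\setminus M$ percolates. $\qquad\blacksquare$

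## References

[1] N. Alon, An extremal problem for sets with applications to graph theory, *J. Combin. Theory Ser. A* 40 (1985), 82–89.

[2] L. Babai and P. Frankl, *Linear Algebra Methods in Combinatorics*, preliminary version 2, University of Chicago, 1992.

[3] P. Balister, B. Bollobás, J. Lee and B. Narayanan, Line percolation, *Random Structures Algorithms* 52 (2018). arXiv:1403.6851.

[4] J. Balogh, B. Bollobás, R. Morris and O. Riordan, Linear algebra and bootstrap percolation, *J. Combin. Theory Ser. A* 119 (2012), 1328–1335. arXiv:1107.1410.

[5] A. Blokhuis, Solution of an extremal problem for sets using resultants of polynomials, *Combinatorica* 10 (1990), 393–396.

[6] L. Hambardzumyan, H. Hatami and Y. Qian, Lower bounds for graph bootstrap percolation via properties of polynomials, *J. Combin. Theory Ser. A* 174 (2020). arXiv:1708.04640.

[7] G. Moshkovitz and A. Shapira, Exact bounds for some hypergraph saturation problems, *J. Combin. Theory Ser. B* 111 (2015), 242–248. arXiv:1209.3598.

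[8] G. V. Nagy and Á. Süli, Combinatorial methods in bootstrap percolation problems, arXiv:2508.11543 (2025).

[9] N. Terekhov, Weak saturation of tensor product of cliques, arXiv:2604.07109 (2026).
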